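\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Hydrolysis of two--membered rings on amorphous silica surfaces: An analytical study of the distribution of activation and reaction energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Equilibrium statistics of the melt and linear elasticity of the glass are combined to treat the reaction of water with two--membered rings on a melt--quenched silica surface. Earlier calculations give the activation energy $\Delta$ and the reaction energy $\delta E$ of individual rings. Within our model we derive their exact joint distribution over the rings, allowing the transition state and the product to be arbitrarily anharmonic. We obtain an anharmonic extension of the Marcus relation between variance and mean, and bounds on the dependence on the fictive temperature $T_f$. If the transition state is no stiffer than the ring, a stiffer network can only increase the site--averaged Boltzmann factor of the reaction below $T_f$. If the bridge that remains after the reaction rotates freely, the standard deviation of $\delta E$ is at least $k_BT_f$ for every network and every system size. This is about 0.3~eV for simulated surfaces.
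\end{abstract}

\maketitle

\section{Introduction}

The attack of water on strained siloxane bonds controls the wetting and the ageing of dry silica surfaces. Infrared experiments identify two--membered rings, i.e.~edge--sharing tetrahedra, as particularly reactive sites~\cite{morrow76,bunker89}. A water molecule opens such a ring and leaves two silanol groups. Mischler {\it et al.}~\cite{mischler05} followed this reaction by Car--Parrinello dynamics and found an activation energy $\Delta\approx0.9$~eV and an energy release $\delta E\approx1.6$~eV. Masini and Bernasconi~\cite{masini02} obtained $\delta E\approx1.7$~eV, with $\Delta=1.1$~eV or $0.32$~eV depending on the path. Further water molecules lower the barrier~\cite{du03,rimola08}. The result also depends on the constraints that the surrounding solid imposes~\cite{rimola08}, an effect known as lattice resistance~\cite{pelmen00}.

All these numbers belong to individual rings, whereas each ring of an amorphous surface has its own environment. For catalysts on amorphous supports this problem has been attacked numerically, by generating families of constrained clusters~\cite{goldsmith13} or by learning the barriers from a pool of sites~\cite{vander20}. Analytical work rests on the old idea that the sites keep the statistics of the temperature at which they were formed~\cite{constable25}. It has been developed for ligand binding in frozen proteins~\cite{agmon83,young84,srajer88} and for charge transfer in frozen solvents~\cite{marcus90}. For displaced parabolas of equal curvature it gives a Gaussian distribution whose variance is $2k_BT_f$ times the reorganization energy. The opening of a ring lies outside this case, because a bond is lost and several coordinates change by large amounts.

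In this paper we determine the joint distribution of $\Delta$ and $\delta E$ without assuming a functional form for the energy of the transition state or of the product. We then derive bounds on the width, the mean, the tails and the site--averaged rate, several of which contain no property of the network at all. To our knowledge, neither the distribution for ring opening nor these anharmonic bounds have been given before. The results are exact for the model specified below. They do not replace the electronic structure calculation for the ring itself, and they have not been tested by simulation.

Section 2 defines the model and derives the statistics of the frozen forces. Section 3 contains the results, their derivations and their consequences for the published values. A summary follows in Sec.~4.

\section{Model of the surface and details of the calculation}

We call the two tetrahedra of the ring together with the reacting water the {\it site}. It is joined to the network by four bridging oxygen atoms, the {\it anchors}. After removal of translations and rotations, the anchors have $m=6$ coordinates, which form a vector $x$. More atoms can be counted as anchors if needed, since the derivations hold for any $m$. The site has three states $s$: the ring with the water far away ($r$), the transition state ($t$) and the product ($p$). We write $\theta=k_BT_f$.

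The model is built in four steps. i) The energy is the sum of a site term $\hat E_s(x)$ and a network term $W_\alpha(x)$, where $\alpha$ labels the structure of the surrounding network. Each term is minimized over its own internal coordinates. For $s=t$ a reaction coordinate inside the site is held at a fixed value. Every reaction path must pass this value, so $\Delta$ is a lower bound on the height of the path, and it is the saddle energy when the saddle lies at this value. Different rings are treated as independent.

ii) The structures are in equilibrium at $T_f$ and frozen below it. The pair $(\alpha,x)$ around a ring therefore has the weight $\exp\{-[\hat E_r(x)+W_\alpha(x)]/\theta\}$. Vibrational entropies are taken to be independent of $x$ and are absorbed in the constant part of $W_\alpha$. The potential of mean force $W$ of the melt is defined by
\begin{equation}
 e^{-W(x)/\theta}=\sum_\alpha e^{-W_\alpha(x)/\theta},
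 \label{pmf}
\end{equation}
where for a macroscopic sample the sum is to be read as an integral.

iii) A frozen structure differs from the melt by a linear elastic response,
\begin{equation}
 W_\alpha(x)=W(x)+c_\alpha-f_\alpha\cdot x+\tfrac12x^TKx .
 \label{lin}
\end{equation}
Here $f_\alpha$ is the frozen force and $K$ is the positive definite stiffness matrix of the whole network as seen from the anchors. Since $K$ varies from site to site, we group the structures into classes with a common $K$. We assume that each class obeys Eq.~(\ref{pmf}) separately, up to a constant factor. Averages $\langle\cdot\rangle$ refer to one class unless stated otherwise.

iv) We set $E_s=\hat E_s+W$. The closed ring is stiff and is taken to be harmonic, $E_r=\frac12x^TAx$ with $A>0$. This fixes the origin of $x$ and the zero of energy. The rigid ring, $A^{-1}=0$, is allowed. The functions $E_t$ and $E_p$ need only be continuous and attain their minima, which we denote by $u_t^0=\Delta_0$ and $u_p^0=-\delta E_0$. If the melt prefers no particular anchor geometry, $W$ is constant and $\Delta_0$ and $\delta E_0$ are the values for a free cluster.

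These assumptions determine the distribution of the frozen force. Inserting Eq.~(\ref{lin}) into Eq.~(\ref{pmf}) gives
\begin{equation}
 \sum_\alpha e^{-c_\alpha/\theta}\,e^{f_\alpha\cdot x/\theta}=e^{x^TKx/2\theta}
\end{equation}
for all $x$. This is the moment generating function of a centred Gaussian with covariance $\theta K$. Similar relations between frozen stress and stiffness are known for bulk glass formers~\cite{abraham12,yan13}. The presence of the ring multiplies the weight of $f$ by
\[
 \int dx\,\exp\{-[\tfrac12x^T(A+K)x-f\cdot x]/\theta\}\propto\exp[f^T(A+K)^{-1}f/2\theta].
\]
In terms of the mismatch $a=K^{-1}f$, the weight thus becomes $\exp(-a^TMa/2\theta)$ with
\begin{equation}
 M=K-K(A+K)^{-1}K=(A^{-1}+K^{-1})^{-1}.
 \label{M}
\end{equation}
Hence the $m$ components of $z=M^{1/2}a$ are independent centred Gaussians of variance $\theta$.

\section{Results}

Let $u_s$ be the energy of state $s$ relative to the ring in the same structure, so that $u_t=\Delta$ and $u_p=-\delta E$. Up to a term that does not depend on $s$ or $x$, the total energy is $E_s(x)+\frac12(x-a)^TK(x-a)$. For the ring its minimum is $\frac12a^TMa=\frac12|z|^2$. Therefore
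\begin{align}
 u_s&=u_s^0+w_s(z)-\tfrac12|z|^2, \label{law}\\
 w_s(z)&=\min_x\left[E_s(x)-u_s^0+\tfrac12(x-a)^TK(x-a)\right]\ge0, \label{w}
\end{align}
with $a=M^{-1/2}z$. The same Gaussian vector $z$ enters for $s=t$ and $s=p$, so these equations give the joint distribution of $\Delta$ and $\delta E$. The network enters only through $K$. Once $K$ has been obtained from the Hessian of one slab, any number of further rings of that class can be generated by relaxing a cluster in springs with random rest positions $a$.

We now drop the index $s$ on $u$ and $w$. We denote the variance of $u$ by $\sigma^2$ and the mean lattice resistance by $\lambda=\langle u\rangle-u^0$. Some of the results use one or more of the following properties.
\begin{itemize}
\item[(S)] The state is no stiffer than the ring: $E_s(x)-\frac12x^TAx$ is concave. For a rigid ring this is no restriction.
\item[(C)] $E_s$ is convex.
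\item[(F)] $E_s$ is constant along a linear subspace of dimension $\nu$, i.e.~the state has $\nu$ free modes.
\end{itemize}

First we bound the curvature of $w$. Suppose that $E_s-\frac12x^TA_sx$ is concave for some $A_s\ge0$, and write it as an infimum of affine functions. For each of these, the minimization in Eq.~(\ref{w}) is quadratic. It gives $\frac12a^TM_sa$ plus an affine function of $a$, where $M_s=K-K(A_s+K)^{-1}K$. An infimum of affine functions is concave, so
\begin{equation}
 w(z)-\tfrac12z^TRz\ \text{ is concave},\qquad R=M^{-1/2}M_sM^{-1/2}.
 \label{conc}
\end{equation}
If nothing is known about $E_s$, Eq.~(\ref{conc}) still holds with $M_s=K$, as one sees by expanding the square in Eq.~(\ref{w}). Let $\kappa>0$ be a number with $R\le\kappa$. We can always take for $\kappa$ the largest eigenvalue of $1+A^{-1}K$, and under (S) we can take $\kappa=1$.

By Eq.~(\ref{conc}), $w$ is locally Lipschitz. Wherever it is differentiable,
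\begin{equation}
 0\le w(z-\nabla w/\kappa)\le w(z)-\frac{|\nabla w|^2}{2\kappa},
 \qquad\text{so that}\qquad |\nabla w|^2\le2\kappa w .
 \label{self}
\end{equation}
Since $w$ grows at most quadratically, we may integrate by parts under the Gaussian average. We define
\begin{equation}
 g=\langle\nabla w\rangle,\qquad
 B_{ij}=\frac{\langle z_i\partial_jw\rangle}{\theta}
 =\frac{\langle(z_iz_j-\theta\delta_{ij})w\rangle}{\theta^2},\qquad H=1-B .
 \label{B}
\end{equation}
The matrix $B$ is the Hessian of the Gaussian smoothing of $w$ at the origin. Smoothing preserves concavity, so $B\le R$. Under (C) the function $w$ is convex, being a partial minimum of a jointly convex function, and then $B\ge0$. Thus the eigenvalues $h_i$ of $H$ obey $h_i\ge0$ under (S) and $h_i\le1$ under (C).

Our first result concerns the width of the distribution. For arbitrary $E_s$,
\begin{equation}
 \theta|g|^2+\frac{\theta^2}{2}\sum_ih_i^2\ \le\ \sigma^2\ \le\
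 2\kappa\theta\lambda+\theta^2\Big[(\kappa-1)m+\sum_i\Big(2h_i-\frac{h_i^2}{2}\Big)\Big].
 \label{var}
\end{equation}
To show this we expand $u$ in Hermite polynomials, a standard route to Gaussian variance inequalities~\cite{houdre95}. Let $v_k\ge0$ be the mean square of the part of degree $k$. Then $\sigma^2=\sum_{k\ge1}v_k$ and $\theta\langle|\nabla u|^2\rangle=\sum_kkv_k$. By Eq.~(\ref{B}), $v_1=\theta|g|^2$ and $v_2=\frac12\theta^2\,{\rm tr}H^2$. Consequently
\[
 v_1+v_2\le\sigma^2\le\theta\langle|\nabla u|^2\rangle-v_2 ,
\]
which contains the lower bound. For the upper bound we use $\nabla u=\nabla w-z$, Eq.~(\ref{self}) and $\langle w\rangle=\lambda+m\theta/2$:
\begin{align*}
 \langle|\nabla u|^2\rangle&=\langle|\nabla w|^2\rangle-2\theta\,{\rm tr}B+m\theta\\
 &\le2\kappa\lambda+(\kappa-1)m\theta+2\theta\,{\rm tr}H .
\end{align*}
This proves Eq.~(\ref{var}). Now $2h-h^2/2$ is at most $2$ for all $h$, and at most $3/2$ for $h\le1$. We obtain
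\begin{equation}
 \sigma^2\le2\theta\lambda+2m\theta^2\quad\text{under (S)},\qquad
 \sigma^2\le2\theta\lambda+\tfrac32m\theta^2\quad\text{under (S) and (C)}.
 \label{marcus}
\end{equation}
The first inequality holds even if the state has many competing minima.

The harmonic case shows that these bounds are tight. For $E_s=u^0+\frac12(x-d)^TA_s(x-d)$ one has $w=\frac12(z-\zeta)^TR(z-\zeta)$ with $\zeta=M^{1/2}d$, and hence
\begin{equation}
 \lambda=\tfrac12\zeta^TR\zeta-\tfrac12\theta\,{\rm tr}(1-R),\qquad
 \sigma^2=\theta|R\zeta|^2+\tfrac12\theta^2\,{\rm tr}(1-R)^2 .
\end{equation}
For $A_s=A$ this is the Marcus relation $\sigma^2=2\theta\lambda$, and both sides of Eq.~(\ref{var}) are equalities. The coefficient of $\theta\lambda$ in Eq.~(\ref{marcus}) is therefore optimal. For $A_s=0$ the second inequality in Eq.~(\ref{marcus}) is an equality, so the constant $3/2$ is optimal as well. If the classes are mixed, the total variance is the class average of $\sigma^2$ plus the variance of $\lambda$ between classes. This last term must then be added to the upper bounds.

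Free modes give a contribution that is the same for all networks. Under (F), a shift of $a$ along the free subspace can be absorbed in $x$ in Eq.~(\ref{w}). Hence $w$ does not depend on the projection $z_\parallel$ of $z$ on a subspace of dimension $\nu$. Writing $z=z_\parallel+z_\perp$ in Eq.~(\ref{law}) for the product, we get
\begin{equation}
 \delta E=Y+\tfrac12\theta\,\chi^2_\nu,\qquad Y=\delta E_0-w(z_\perp)+\tfrac12|z_\perp|^2 .
 \label{chi}
\end{equation}
Here $\chi_\nu^2=|z_\parallel|^2/\theta$ is a chi--square variable with $\nu$ degrees of freedom, independent of $Y$. Its distribution does not involve $K$, so it remains independent of $Y$ when the classes are mixed. For the entire surface it follows that
\begin{equation}
 \sigma(\delta E)\ge\sqrt{\nu/2}\;k_BT_f .
 \label{floor}
\end{equation}
The second term in Eq.~(\ref{chi}) is the strain energy that was frozen into the constraints which the reaction removes. If the modes are soft but not free, Eq.~(\ref{var}) and $H\ge1-R$ still give $\sigma^2\ge\frac12\theta^2\sum_{r_i<1}(1-r_i)^2$, where the $r_i$ are the eigenvalues of $R$.

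Next we consider the dependence on the thermal history, keeping $K$ and $E_s$ fixed. Differentiating the Gaussian weight with respect to $\theta$ and using Eq.~(\ref{B}) gives $\partial\langle w\rangle/\partial\theta=\frac12{\rm tr}B$. Therefore
\begin{equation}
 \frac{\partial\langle u\rangle}{\partial\theta}=-\frac12\,{\rm tr}H .
\end{equation}
Under (S) the mean barrier can only fall, and the mean energy release can only rise, when $T_f$ is increased. Under (F) the matrix $B$ vanishes on the free subspace, so $\nu$ of the $h_i$ equal one. If both states obey (S) and (C), and the product also obeys (F), we find
\begin{equation}
 \frac\nu2k_B\le\frac{\partial\langle\delta E\rangle}{\partial T_f}\le\frac m2k_B,\qquad
 -\frac m2k_B\le\frac{\partial\langle\Delta\rangle}{\partial T_f}\le0 .
 \label{drift}
\end{equation}
These bounds hold for any fixed mixture of classes.

We turn to the tails of the distribution. Since $w\ge0$, Eq.~(\ref{law}) gives, for $\epsilon>0$ and without further conditions,
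\begin{equation}
 {\rm Prob}(\Delta\le\Delta_0-\epsilon)\le{\rm Prob}(\chi^2_m\ge2\epsilon/\theta).
 \label{low}
\end{equation}
For $m=6$ the right--hand side is $(1+\tau+\tau^2/2)e^{-\tau}$ with $\tau=\epsilon/\theta$. The bound is attained for constant $E_t$. It also applies to the height of any reaction path, since that height is at least $\Delta$.

For the opposite tail we assume (S) and define
\[
 \tilde E(y)=\sup_x\left[E_s(x)-\tfrac12(x-y)^TA(x-y)\right]\ge u^0 .
\]
For a rigid ring we set $\tilde E=E_s$. The function $\tilde E$ does not depend on $K$. A concave function is the minimum of its supporting planes, and this is equivalent to $E_s(x)=\min_y[\tilde E(y)+\frac12(x-y)^TA(x-y)]$. In particular, $\tilde E(d)=u^0$ at a minimum $d$ of $E_s$. We insert this representation into Eq.~(\ref{w}) and minimize over $x$, which gives
\begin{equation}
 u=\min_y\left[\tilde E(y)+\tfrac12y^TMy-y\cdot F\right].
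 \label{proc}
\end{equation}
Here $F=Ma$ is a centred Gaussian with covariance $\theta M$.

Let $y_0$ be a minimizer at $F=0$ and let $\lambda_0=w(0)$. Then $u\le u^0+\lambda_0-y_0\cdot F$, and $y_0\cdot F$ has the variance $\theta y_0^TMy_0\le2\theta\lambda_0$. For the product, the choice $x=0$ in Eq.~(\ref{w}) shows that $\lambda_0\le\delta E_0-\delta E_c$. Here $\delta E_c=-E_p(0)$ is the energy release with the anchors clamped at the geometry of the unstrained ring. If $0<\delta E_c<\delta E_0$, we conclude that
\begin{equation}
 {\rm Prob}(\delta E<0)\le\Phi\left(-\frac{\delta E_c}{\sqrt{2\theta(\delta E_0-\delta E_c)}}\right),
 \label{endo}
\end{equation}
where $\Phi$ is the standard normal distribution function. For constant $W$, one free and one clamped cluster calculation thus bound the fraction of endothermic rings on the whole surface.

Equation~(\ref{proc}) also controls the kinetics. In transition state theory with a common prefactor, the initial rate at a temperature $T$ is governed by
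\[
 \Delta_{\rm eff}=-k_BT\ln\langle e^{-\Delta/k_BT}\rangle .
\]
We show that under (S), and for $n=T_f/T\ge1$,
\begin{equation}
 \Delta_{\rm eff}\le\Delta_0-(n-1)\lambda_d\le\langle\Delta\rangle-n\lambda,
 \qquad\lambda_d=\tfrac12d^TMd\ge0,
 \label{eff}
\end{equation}
and that $\Delta_{\rm eff}$ cannot increase when $K$ is increased.

The choice $y=d$ in Eq.~(\ref{proc}) gives $\Delta\le\Delta_0+\lambda_d-d\cdot F$, where $d\cdot F$ has the variance $2\theta\lambda_d$. Averaging the exponential yields the first inequality. Averaging $\Delta$ itself yields $\lambda\le\lambda_d$, and with it the second. Both are equalities for displaced parabolas of equal curvature. By Jensen's inequality the outer bound persists for a mixture of classes, with $\lambda$ replaced by its average.

For the monotonicity, let $K'\ge K$, so that $M'\ge M$ by Eq.~(\ref{M}). We may write $F'=F+F''$, where $F''$ is an independent centred Gaussian with covariance $\theta(M'-M)$. For given $F$, let $y$ be a minimizer in Eq.~(\ref{proc}) and put $b=\frac12y^T(M'-M)y\ge0$. Then $\Delta'\le\Delta+b-y\cdot F''$, and the average over $F''$ gives
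\[
 \langle e^{-\Delta'/k_BT}\rangle_{F''}\ge e^{-\Delta/k_BT}\,e^{(n-1)b/k_BT}\ge e^{-\Delta/k_BT}.
\]
Averaging over $F$ completes the proof. Related averages occur in convex geometry as the Wills functional~\cite{vitale96}, for which Mourtada has proved a comparison theorem~\cite{mourtada23}.

The stiffness that resists the reaction at an unstressed site therefore speeds up the initial reaction of the surface, because it also stores the frozen forces. We stress that $\Delta_{\rm eff}$ is dominated by rare rings and says little about the lifetime of a typical one. For a very soft transition state the average can even diverge. This signals rings for which the barrier has vanished or has moved away from the chosen value of the reaction coordinate.

For a rigid ring, two of these conclusions survive without assumption iii). Put $V_\alpha(x)=W_\alpha(x)-W_\alpha(0)-W(x)+W(0)$, so that $\Delta=\min_x[E_t(x)+V_\alpha(x)]$. Equation~(\ref{pmf}) states that $\langle e^{-V_\alpha(x)/\theta}\rangle=1$ for every $x$, where the average now runs over all rings. Choosing $x=d$ and using Jensen's inequality for the power $n\ge1$, we obtain $\Delta_{\rm eff}\le\Delta_0$ for any nonlinear network.

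Suppose further that $E_t+V_\alpha-\frac12L|x|^2$ is concave for all $\alpha$, with some constant $L$. If $x_*$ is the minimizer, then $E_t+V_\alpha\le\Delta+\frac12L|x-x_*|^2$, and so
\[
 (2\pi\theta/L)^{m/2}e^{-\Delta/\theta}\le\int dx\,e^{-(E_t+V_\alpha)/\theta}.
\]
Averaging and applying Markov's inequality gives
\begin{equation}
 {\rm Prob}(\Delta\le\Delta_0-\epsilon)\le e^{-\epsilon/\theta}
 \left(\frac{L}{2\pi\theta}\right)^{m/2}\int dx\,e^{-[E_t(x)-\Delta_0]/\theta}.
\end{equation}
Whenever the integral is finite, the exponential decay in Eq.~(\ref{low}) is thus independent of linear elasticity.

We now apply the results to the published values. In the product the two tetrahedra share a single corner, and each can rotate about its bond to the remaining bridging oxygen. If we treat these two torsions as free and linearize them, (F) holds with $\nu=2$. This is an idealization, which neglects the interaction between the two silanol groups and any torsional dependence of $W$. The surfaces of Ref.~\cite{mischler05} were equilibrated at 3400~K, and we take this for $T_f$, so that $\theta=0.29$~eV.

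Equation~(\ref{floor}) then gives $\sigma(\delta E)\ge0.29$~eV. For $\nu=2$ the last term in Eq.~(\ref{chi}) is exponentially distributed with mean $\theta$. Hence no interval of width 0.1~eV contains more than the fraction $1-\exp(-0.1~{\rm eV}/\theta)=29\%$ of the rings. At least 35 independent rings are needed to reduce the standard error of the mean to 0.05~eV, however large the simulation box is. The agreement between 1.6~eV~\cite{mischler05} and 1.7~eV~\cite{masini02} should therefore not be read as an error bar.

Equation~(\ref{drift}) gives the correction for the preparation temperature. Between $T_f=3400$~K and a laboratory value of 1500~K, and under the conditions stated there, $\langle\delta E\rangle$ falls by 0.16 to 0.49~eV and $\langle\Delta\rangle$ rises by at most 0.49~eV. A mean of 1.6~eV in the simulation would thus correspond to 1.1 to 1.4~eV for a surface formed from the melt in the laboratory. Some relaxation during the quench will lower the simulated $T_f$. For $T_f=3000$~K the minimal width is 0.26~eV and the shift of $\langle\delta E\rangle$ lies between 0.13 and 0.39~eV. Finally, at $T=300$~K and $T_f=3400$~K, Eq.~(\ref{eff}) shows that a mean lattice resistance of only 0.03~eV puts $\Delta_{\rm eff}$ at least 0.34~eV below the mean barrier.

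The theory does not fix $\Delta_0$, and so it does not decide between the two paths of Masini and Bernasconi or between mechanisms with one and with several water molecules. It applies to each of them through the corresponding $E_t$. It need not apply to rings formed by dehydroxylation of a powder, for which step ii) may fail. A direct test would be to compute $\delta E$ for a few tens of rings at two equilibration temperatures and to compare with Eqs.~(\ref{floor}) and (\ref{drift}).

\section{Summary}

For a harmonic ring in a linearly elastic network frozen at $T_f$, we have derived the exact joint distribution of the activation energy and the reaction energy of hydrolysis, with arbitrary anharmonicity in the transition state and the product. The Marcus relation between variance and mean becomes an inequality with an optimal leading coefficient. Each mode that the reaction sets free adds a term to the energy release whose distribution is the same in every network. With two free torsions, this implies a ring--to--ring scatter of at least $k_BT_f$. For states that are no stiffer than the ring, the mean values shift monotonically with $T_f$, and a stiffer network can only lower the effective activation energy of the surface below $T_f$.

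\end{document}
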